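\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\uld}[1]{\underline{d#1}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\T{\mathbb{T}}
\newcommand\U{\mathbb{U}}
\newcommand\X{\mathbb{X}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\tr{\mathrm{tr}_\Sigma}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Global uniqueness in acoustic nonlinearity parameter tomography from one periodic excitation of the Jordan-Moore-Gibson-Thompson equation}
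\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a single time periodic experiment determines both the nonlinearity coefficient and the squared slowness in the Jordan-Moore-Gibson-Thompson (JMGT) equation. The result is global: the two coefficients are only bounded and measurable, and no smallness is assumed beyond nondegeneracy of the equation. The period is arbitrary, the pressure is observed on an arbitrarily small boundary patch, and the source is a generic smooth function that may be confined to a thin boundary layer. Earlier results for this problem were local, and needed two sources for two coefficients. We also prove linearized uniqueness at every nondegenerate solution, conditional stability for $L^2$ data and, for distributed sources, uniqueness of the attenuation as a third coefficient.
\end{abstract}

\section{Introduction}
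Acoustic nonlinearity parameter tomography images tissue through the coefficient of the quadratic term in a nonlinear wave equation. If a whole boundary map is available, this coefficient can be found by higher order linearization or from the second harmonic; see \cite{AP,AUZ} for the Westervelt equation and \cite{FQZZ,QXYZ} for the JMGT equation. Much less is known for finitely many experiments. Continuous wave excitation adds a further difficulty: there is no initial time, so a direct arrival cannot be separated from its echoes by time gating.

We consider the JMGT equation
\begin{equation}\label{JMGT}
\tau u_{ttt}+\sigma u_{tt}+\omega_0u_t-c^2\Delta u-b\Delta u_t+\eta(u^2)_{tt}=r_{tt}\quad\text{in }\T\times\Omega,\qquad \T=\R/T\mathbb Z,
\end{equation}
for a $T$-periodic pressure $u$ with zero time mean. Here $T>0$ is arbitrary, $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded connected Lipschitz domain, and $\tau,c>0$, $\omega_0\geq0$ are known constants. The coefficients $b,\sigma,\eta$ may depend on $x$. For constant $b$, the choice $\sigma\equiv1$ gives the model of Kaltenbacher \cite{K1}. The choice $c=1$, $\omega_0=0$ gives, up to the sign of $\eta$, that of the sequel \cite{K2}, where $\sigma$ is the squared slowness. We impose
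\begin{equation}\label{bndy}
\partial_\nu u+\beta u_t+\gamma u=0\text{ on }\Gamma=\partial\Omega\setminus\Gamma_D,\qquad u=0\text{ on }\Gamma_D,
\end{equation}
where $\Gamma_D$ is closed, possibly empty, and $0\leq\beta,\gamma\in L^\infty(\Gamma)$. The task is to recover the coefficients from
\begin{equation}\label{obs}
p^{obs}=u|_{\T\times\Sigma}
\end{equation}
for one known source $r$, where $\Sigma\subseteq\Gamma$ is any nonempty relatively open set.

The only condition on the size of the unknowns will be
\begin{equation}\label{nondeg}
\operatorname*{ess\,inf}_{\T\times\Omega}\Bigl(\sigma+2\eta u-\frac{\tau c^2}{b}\Bigr)>0 .
\end{equation}
This is the nondegeneracy condition under which the forward problem is studied in \cite{Kper}. Our main result, Theorem~\ref{thm:main}, says the following.
\begin{itemize}
\item Let $b$ be a known constant. Among the smooth sources supported in a prescribed connected neighborhood of $\partial\Omega$, there is a residual set of sources for which \eqref{obs} determines $(\sigma,\eta)\in L^\infty(\Omega)^2$ and $u$ among all solutions satisfying \eqref{nondeg}. This set does not depend on $\sigma$, $\eta$, $\Sigma$ or the boundary conditions, and we construct elements of it.
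\item Let $b$ be smooth and known near one point of $\Sigma$. Then a generic source distributed over $\Omega$ determines $b$ as well. Here the generic set depends on the true $b$, but not on the competing medium.
\end{itemize}

The main result of \cite{K1} concerns $\eta\in H^s(\Omega)$, $s>\frac12$, with $\beta=0$, in a small neighborhood of $\eta=0$ and of a separable state $\phi(x)\psi(t)$. In \cite{K2} it is extended to $(\sigma,\eta)$ by means of two sources, again locally, near a constant $\sigma$ and $\eta=0$. For the periodic Westervelt equation, Rainer and Kaltenbacher \cite{RK} obtain linearized uniqueness of three coefficients from three sources. The initial value problem for the JMGT equation is treated in \cite{K0}. Relative to \cite{K1,K2}, we remove the locality assumption, the second source and the Sobolev regularity, and we admit absorbing boundaries. The Lipschitz estimates of those papers use a data norm built from residues; our stability statements are conditional, but use the $L^2$ norm. We do not rely on the results of \cite{K1,K2}. In fact, Section~\ref{sec:sep} shows that linearized uniqueness at separable states fails for short periods.

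The idea of packing countably many geometric optics experiments into one source is taken from Feizmohammadi and Kian \cite{FK}; see also \cite{HLO}. They recover a $C^4$ potential in a linear wave equation in free space, with zero initial data and a long observation time. We also use linearization about an unknown solution as in \cite{Isakov}, an elementary form of Bony's paralinearization \cite{Bony}, and the Fourier argument for the light ray transform \cite{Stefanov}. Three further points have to be settled here. The weak probes must be separated from the harmonics generated by the rest of the source (Lemma~\ref{lem:para}). Infinitely many reflections at a rough boundary must be excluded, which we do by an energy inequality (Lemma~\ref{lem:transport}). Finally, unique continuation is needed although the linearized equation has time dependent coefficients; the quadratic structure reduces this to the Helmholtz equation (Lemma~\ref{lem:ucp}).

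The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:multi} contains the frequency domain formulation and the class of sources.
\item Section~\ref{sec:uni} contains the uniqueness and stability results and a discussion of their hypotheses.
\item Section~\ref{sec:sep} explains why separable states cannot replace our sources.
\end{itemize}

\subsection*{Notation}
\paragraph{Harmonics:} We set $\omega=2\pi/T$, $o_m=\imath m\omega$ and $\hat v_m=\frac1T\int_\T v\,e^{-\imath m\omega t}dt$ for $m\in\mathbb Z$.
\paragraph{Function spaces:} We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ inner product and norm with respect to $dx\,dt/T$. Remainders $o(1)$ and $O(1/N)$ in identities between space-time functions refer to this norm. Moreover,
\[
\|v\|_{h^s(Z)}^2=\sum_{m}(1+|m|)^{2s}\|\hat v_m\|_Z^2,\qquad
e_v(n)^2=\sum_{|m|\geq n}\|\hat v_m\|_{L^2(\Omega)}^2 .
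\]
For open $G\subseteq\R^d$, $\cD(G)$ is the space of trigonometric polynomials in $t$ with coefficients in $C_c^\infty(G)$. It is dense in $C_c^\infty(\T\times G)$.

\section{Multiharmonic formulation and probing sources}\label{sec:multi}
Let $V=\{v\in H^1(\Omega):v=0\text{ on }\Gamma_D\}$, and define $\cA_m$ from $V$ to its antidual by
\[
\cA_mv=\Bigl(\varphi\mapsto\int_\Omega\nabla v\cdot\nabla\overline\varphi\,dx+\int_\Gamma(\gamma+o_m\beta)v\overline\varphi\,dS\Bigr).
\]
Dividing the $m$-th harmonic of \eqref{JMGT} by $o_m(c^2+bo_m)$, we write \eqref{JMGT}, \eqref{bndy} as
\begin{equation}\label{model}
\cL_m\hat u_m+\mu_m\eta\,\cB_m(u,u)=\mu_m\hat r_m,\qquad m\neq0,
\end{equation}
where $\cB_m(v,w)=\sum_{k+l=m}\hat v_k\hat w_l$ and
\[
\cL_m=o_m^{-1}\cA_m+q_m,\qquad \mu_m=\frac{o_m}{c^2+bo_m},\qquad q_m=\mu_m\Bigl(\tau o_m+\sigma+\frac{\omega_0}{o_m}\Bigr).
\]

\begin{definition}
Let $\U$ be the space of real valued $u\in h^1(L^\infty(\Omega))$ with $\hat u_0=0$ and $\hat u_m\in V$ for all $m$. We call $(b,\sigma,\eta,u)$ an \emph{admissible solution} if $b,\sigma,\eta\in L^\infty(\Omega;\R)$, $\operatorname{ess\,inf}b>0$, $u\in\U$, and \eqref{nondeg}, \eqref{model} hold.
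\end{definition}
Existence for small sources is shown in Lemma~\ref{lem:forward}. With $\rho=\tau/b$, we have in $L^\infty(\Omega)$
\begin{equation}\label{asym}
\mu_m=\frac1b+O(|m|^{-1}),\qquad q_m=\rho\,o_m+\frac1b\Bigl(\sigma-\frac{\tau c^2}{b}\Bigr)+O(|m|^{-1}).
\end{equation}
The linearization of \eqref{model} with respect to $(\sigma,\eta,u)$, in direction $(\uld\sigma,\uld\eta,w)$, is
\begin{equation}\label{lin}
\cL_m\hat w_m+\mu_m\bigl(\uld\sigma\,\hat u_m+\uld\eta\,\cB_m(u,u)+2\eta\,\cB_m(u,w)\bigr)=0,\qquad m\neq0 .
\end{equation}

We call $b$ \emph{smooth} if it is given as a positive $C^\infty$ function on $\R^d$ that is constant outside a compact set. The metric $g=\rho\,dx^2$ then has an injectivity radius $\iota\in(0,\infty]$. The distance $\phi_z=d_g(z,\cdot)$ is smooth on $D_z=\{0<\phi_z<\iota\}$, and $|\nabla\phi_z|^2=\rho$ there. For constant $b$ we have $\iota=\infty$ and $\phi_z(x)=|x-z|/\tilde c$ with $\tilde c=\sqrt{b/\tau}$. For $N\in\mathbb N$ put
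\[
E_{N,z}=e^{\imath N\omega(t-\phi_z(x))},\qquad \epsilon_N=e^{-(\log N)^{3/2}},\qquad \Pi_Nr=\sum_{m\geq\sqrt N}\hat r_me^{\imath m\omega t}.
\]
For an open set $S\subseteq\Omega$, let $\mathcal R_S$ be the Fr\'echet space of real $r\in C^\infty(\T\times\R^d)$ that vanish for $x\notin S$.

\begin{definition}
A source $r\in\mathcal R_S$ is \emph{probing} for $(b,S)$ if
\begin{equation}\label{probing}
\liminf_{N\to\infty}\|\epsilon_N^{-1}\Pi_Nr-fE_{N,z}\|=0\quad\text{for all }z\in\Q^d,\ f\in L^2(\T\times(S\cap D_z)).
\end{equation}
\end{definition}
Nonzero multiples of a probing source are again probing.

\begin{lemma}\label{lem:generic}
For smooth $b$, the probing sources form a dense $G_\delta$ subset of $\mathcal R_S$.
\end{lemma}
\begin{proof}
For each $z$ it suffices to check \eqref{probing} on a countable $L^2$-dense subset of $\cD(S\cap D_z)$. List the resulting pairs as $(z_j,f_j)_{j\geq1}$, each one infinitely often. The set of probing sources is the $G_\delta$ set
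\[
\bigcap_{j,n}\ \bigcup_{N\geq n}\bigl\{r:\|\epsilon_N^{-1}\Pi_Nr-f_jE_{N,z_j}\|<1/n\bigr\}.
\]
Trigonometric polynomials in $t$ are dense in $\mathcal R_S$. Let $r^0$ be one, of degree at most $N_0\geq1$. Since $\epsilon_N$ decays faster than any power of $N$, we can choose $N_1,N_2,\dots$ successively with
\[
\sqrt{N_j}>2N_{j-1},\qquad N_j\geq2\deg f_j,\qquad \epsilon_{N_j}\|f_jE_{N_j,z_j}\|_{C^j}\leq2^{-j}\epsilon_{N_{j-1}} .
\]
Then
\begin{equation}\label{explicit}
r=r^0+2\sum_{j\geq j_0}\epsilon_{N_j}\Re(f_jE_{N_j,z_j})
\end{equation}
belongs to $\mathcal R_S$ and tends to $r^0$ as $j_0\to\infty$. The harmonics of $f_jE_{N_j,z_j}$ lie in $[N_j/2,3N_j/2]$. Hence for $j\geq j_0$
\[
\|\epsilon_{N_j}^{-1}\Pi_{N_j}r-f_jE_{N_j,z_j}\|\leq C\sum_{i>j}2^{-i},
\]
so $r$ is probing.
\end{proof}

\section{Uniqueness and stability}\label{sec:uni}
\subsection{Injectivity of the forward operator and of its linearization}\label{sec:inj}
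In this subsection $b$ is smooth, $r$ is probing for $(b,S)$, and $(b,\sigma,\eta,u)$ is an admissible solution. We treat two situations at once.
\begin{itemize}
\item[(N)] $(\tilde b,\tilde\sigma,\tilde\eta,\tilde u)$ is a second admissible solution with the same source, and $\uld\sigma=\tilde\sigma-\sigma$, $\uld\eta=\tilde\eta-\eta$, $w=\tilde u-u$.
\item[(L)] $(\uld\sigma,\uld\eta,w)\in L^\infty(\Omega;\R)^2\times\U$ solves \eqref{lin}. In this case we put $(\tilde b,\tilde\sigma,\tilde\eta,\tilde u)=(b,\sigma,\eta,u)$.
\end{itemize}
We assume $\tr\hat w_m=0$ for all $m$, and one of the following conditions.
\begin{itemize}
\item[(I)] $b=\tilde b$ is constant, $S$ is connected, and $K=\Omega\setminus S$ is compact.
\item[(II)] $S=\Omega$, and $\tilde b=b$ near some point of $\Sigma$.
\end{itemize}
In either case we can fix an open ball $B$, centered on $\Sigma$, such that
\begin{equation}\label{ball}
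B\cap\partial\Omega\subseteq\Sigma,\qquad B\cap\Omega\subseteq S,\qquad \tilde b=b\text{ in }B\cap\Omega .
\end{equation}
Define
\[
\alpha=\frac1b\Bigl(\sigma+2\eta u-\frac{\tau c^2}{b}\Bigr),\qquad \zeta=\uld\sigma+2\,\uld\eta\,u+2\tilde\eta w,
\]
and define $\tilde\alpha$, $\tilde\rho$ like $\alpha$, $\rho$. Then $\alpha,\tilde\alpha\geq\alpha_0>0$ on $\T\times\Omega$. In situation (N),
\begin{equation}\label{zeta}
\tilde\alpha-\alpha=\zeta/b\quad\text{wherever }\tilde b=b .
\end{equation}
We extend the states, $\alpha$, $\tilde\alpha$, $\zeta$ and all differences by zero outside $\Omega$.

The proof has four steps. The first two show that high frequency beams are attenuated by $\alpha$, and that the data give information on $\zeta$ along rays. The last two spread this information from $\Sigma$ over $S$ and then over $\Omega$.

\subsubsection*{Step 1: Separate the probes from the generated harmonics.}
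On functions with positive harmonics only, define $\cP_0$ by $\widehat{(\cP_0v)}_m=(o_m^{-1}\cA_m+\rho o_m)\hat v_m$, and put
\[
\cP=\cP_0+\alpha,\qquad \tilde\cP=\cP_0+(\tilde\rho-\rho)\partial_t+\tilde\alpha .
\]
The real part of $o_m^{-1}\cA_mv$ tested with $v$ is $\int_\Gamma\beta|v|^2\geq0$. So if $\hat v_m\in V$ for all $m$ and $v,\cP v\in L^2(\T\times\Omega)$, Parseval's identity gives
\begin{equation}\label{accretive}
\Re\langle\cP v,v\rangle\geq\langle\alpha v,v\rangle,\qquad\text{hence}\quad\alpha_0\|v\|\leq\|\cP v\| .
\end{equation}
The same holds for $\tilde\cP$ and $\tilde\alpha$.

Let $\chi$ be the continuous function that is $0$ on $(-\infty,\frac14]$, $1$ on $[\frac12,\infty)$ and linear in between. For real $N\geq8$, let $\chi_N$ multiply the $m$-th harmonic by $\chi(m/N)$.

\begin{lemma}\label{lem:para}
Let $z,f$ be as in \eqref{probing}, let $N_j\to\infty$ realize the lower limit there, and let $E_j=E_{N_j,z}$. Then the sequences
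\[
U_j=\epsilon_{N_j}^{-1}\chi_{N_j}u,\qquad \tilde U_j=\epsilon_{N_j}^{-1}\chi_{N_j}\tilde u,\qquad w_j=\epsilon_{N_j}^{-1}\chi_{N_j}w
\]
are bounded in $L^2$, and
\begin{equation}\label{PU}
\cP U_j=b^{-1}fE_j+o(1),\qquad\tilde\cP\tilde U_j=\tilde b^{-1}fE_j+o(1).
\end{equation}
In situation (L), moreover, $\cP w_j=-b^{-1}\zeta U_j+o(1)$.
\end{lemma}
\begin{proof}
Constants may depend on the solutions, but not on $N$. For $v,y\in\U$, the $m$-th harmonic of $\chi_N(vy)-v\chi_Ny-y\chi_Nv$ is
\[
\sum_{k+l=m}\bigl[\chi(\tfrac{k+l}N)-\chi(\tfrac lN)-\chi(\tfrac kN)\bigr]\hat v_k\hat y_l .
\]
Consider the terms with $|k|\leq|l|$; the others are symmetric. The bracket vanishes unless $|l|>N/8$. Its modulus is at most $2\min\{1,4|k|/N\}\leq2(4|k|/N)^{1/4}$. By the Cauchy-Schwarz inequality, $\sum_k|k|^{1/4}\|\hat v_k\|_{L^\infty}\leq C\|v\|_{h^1(L^\infty)}$. Young's convolution inequality therefore gives
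\begin{equation}\label{comm}
\|\chi_N(vy)-v\chi_Ny-y\chi_Nv\|\leq CN^{-1/4}(e_v+e_y)(N/8).
\end{equation}
In particular, $\|\chi_N(vy)\|\leq C(e_v+e_y)(N/8)$. We multiply \eqref{model} by $\chi(m/N)$ and use \eqref{asym}, \eqref{comm} to obtain
\begin{equation}\label{para}
\cP\chi_Nu=b^{-1}\chi_Nr+R_N,\qquad\|R_N\|\leq CN^{-1/4}(e_u+e_r)(N/8).
\end{equation}
In situation (L), equation \eqref{lin} gives in the same way
\begin{equation}\label{paralin}
\cP\chi_Nw=-b^{-1}\zeta\chi_Nu+R_N',\qquad\|R'_N\|\leq CN^{-1/4}(e_u+e_w)(N/8).
\end{equation}

Put $\mathsf e=e_u$ in (N) and $\mathsf e=e_u+e_w$ in (L). For real $v$ we have $e_v(N/2)\leq\sqrt2\|\chi_Nv\|$. Applying \eqref{accretive} to \eqref{para}, and then to \eqref{paralin}, with $N=8n$, we get
\[
\mathsf e(4n)\leq Ce_r(n)+Cn^{-1/4}\mathsf e(n)\qquad\text{for all real }n\geq1 .
\]
If $N$ is large and $n\geq\sqrt N$, then $Cn^{-1/4}\leq N^{-1/9}\leq\frac12$. We iterate with $n=4^{-i}N/8$ for $i=1,\dots,L$, where $L=\lfloor\log_4(\sqrt N/8)\rfloor$. This yields
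\[
\mathsf e(N/8)\leq2Ce_r(\sqrt N)+N^{-L/9}\mathsf e(0).
\]
Since $L$ is of order $\log N$, the last term is $o(\epsilon_N)$. Along $N=N_j$ we have $e_r(\sqrt N)=\sqrt2\|\Pi_Nr\|=O(\epsilon_N)$. Hence $\mathsf e(N_j/8)=O(\epsilon_{N_j})$, and the remainders in \eqref{para}, \eqref{paralin} are $o(\epsilon_{N_j})$.

Finally, $\chi_Nr=\chi_N\Pi_Nr$ for $N\geq16$, and $\|(1-\chi_N)(fE_{N,z})\|\leq e_f(N/2)\to0$. Thus $\epsilon_{N_j}^{-1}\chi_{N_j}r=fE_j+o(1)$. This proves the claims for $u$, and for $w$ in (L). Smoothness of the coefficient $b$ in the equation was not used, so the argument also applies to $\tilde u$. In (N) we have $w_j=\tilde U_j-U_j$.
\end{proof}

\subsubsection*{Step 2: Launch a beam and absorb it.}
A \emph{tube} is a set
\[
\cC=\{\exp_z(s\theta):s\in I,\ \theta\in\Theta\}\quad\text{with}\quad\overline\cC\subset\Omega\cup B,
\]
where $z\in\Q^d$, $I=(s_0,s_1)$, $0<s_0<s_1<\iota$, and $\Theta$ is an open cap in the $g$-unit sphere at $z$. For any $s_*\in I$, the parts $\{s<s_*\}$ and $\{s>s_*\}$ of $\cC$ are called an \emph{entrance} and an \emph{exit}.

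On $\T\times\cC$ we use the coordinates $(t',s,\theta)$ with $t=t'+s$, so that $\partial_s=\partial_t+\rho^{-1}\nabla\phi_z\cdot\nabla$. Define the smooth function $J(s,\theta)>0$ by $\rho\,dx\,dt/T=J^2\,ds\,d\theta\,dt'$. Then $\Delta\phi_z=2\rho\,\partial_sJ/J$, and
\[
\cT_0a:=2\rho\,\partial_ta+2\nabla\phi_z\cdot\nabla a+(\Delta\phi_z)a=2\rho J^{-1}\partial_s(Ja).
\]
This operator is formally skew-adjoint. For $Z\in\cH:=L^2(\T\times\Theta;H^1(I))$ we have
\begin{equation}\label{flux}
\Re\langle\cT_0Z,Z\rangle=\int_{\T\times\Theta}\bigl(|JZ|^2_{s=s_1}-|JZ|^2_{s=s_0}\bigr)\,d\theta\,dt'.
\end{equation}
We put $\cT=\cT_0+\alpha$ and $\Lambda=\int_{s_0}^s\frac{\alpha}{2\rho}\,ds'$, and define $\tilde\cT$, $\tilde\Lambda$ by replacing $\alpha$ with $\tilde\alpha$. Thus
\begin{equation}\label{factor}
\cT a=2\rho J^{-1}e^{-\Lambda}\partial_s(e^\Lambda Ja),\qquad\text{and likewise for }\tilde\cT .
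\end{equation}

Let $\Box=\rho\partial_t-\partial_t^{-1}\Delta$. For $\varphi=\varphi_k(x)e^{\imath k\omega t}\in\cD(\cC)$ and $m=N+k$, the eikonal equation gives
\[
\Box(\varphi E_{N,z})=\Bigl(\imath\omega\rho\,\frac{m^2-N^2}{m}+\frac Nm(2\nabla\phi_z\cdot\nabla+\Delta\phi_z)-\frac{\Delta}{o_m}\Bigr)\varphi\cdot E_{N,z}.
\]
Hence
\begin{equation}\label{WKB}
\Box(\varphi E_{N,z})=(\cT_0\varphi)E_{N,z}+O(1/N)\qquad\text{for each }\varphi\in\cD(\cC).
\end{equation}
By Green's formula and \eqref{ball},
\begin{equation}\label{Green}
\langle\cP_0v,\varphi E_{N,z}\rangle=-\langle v,\Box(\varphi E_{N,z})\rangle
\end{equation}
holds for large $N$ if $\varphi\in\cD(\cC\cap\Omega)$. It holds for every $\varphi\in\cD(\cC)$ if $v$ vanishes on $\Sigma$, since each boundary term then contains the factor $\tr v$.

Let $\cH_0$ be the closure of $\cD(\cC\cap\Omega)$ in $\cH$. If $\cC\subset\Omega$, this is the space of all $a\in\cH$ that vanish at $s_0$ and $s_1$. A \emph{profile} is an $a\in\cH_0$ such that $\cT a$ vanishes outside $\T\times S$. Given a profile, we apply Lemma~\ref{lem:para} with
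\[
f=b\,\cT a,
\]
extended by zero. This $f$ depends on the unknown medium, which is allowed because \eqref{probing} holds for every $f$. After passing to a subsequence,
\[
\overline{E_j}\,w_j\rightharpoonup W\qquad\text{weakly in }L^2(\T\times\cC).
\]

\begin{lemma}\label{lem:beam}
For every profile $a$ we have $\|U_j-aE_j\|\to0$.
\end{lemma}
\begin{proof}
For $\varphi\in\cD(\cC\cap\Omega)$, \eqref{PU} and \eqref{WKB} give $\cP(U_j-\varphi E_j)=\cT(a-\varphi)E_j+o(1)$. By \eqref{accretive}, $\alpha_0\limsup_j\|U_j-\varphi E_j\|\leq\|\cT(a-\varphi)\|$. Now let $\varphi\to a$ in $\cH$.
\end{proof}

In the first medium the beam is thus absorbed completely. In the second medium, part of it could escape and re-enter the tube after reflections. The next lemma excludes this. We call a tube \emph{observed} if $\tilde b=b$ in $\cC\cap\Omega$ and $w$ vanishes on some exit for all times.

\begin{lemma}\label{lem:transport}
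Let $a$ be a profile in an observed tube. Then $W\in\cH$ and
\begin{equation}\label{Weq}
\tilde\cT W=-b^{-1}\zeta a,\qquad W|_{s=s_0}=W|_{s=s_1}=0 .
\end{equation}
Consequently,
\begin{equation}\label{ray}
\int_Ie^{\tilde\Lambda}\,\zeta\,Ja\,ds=0\qquad\text{for a.e. }(t',\theta)\in\T\times\Theta .
\end{equation}
\end{lemma}
\begin{proof}
On $\T\times(\cC\cap\Omega)$ we have $(\cP_0+\tilde\alpha)w_j=-b^{-1}\zeta U_j+o(1)$. In (L) this is part of Lemma~\ref{lem:para}. In (N) it follows by subtracting the equations \eqref{PU} and using \eqref{zeta}. We test with $\varphi E_j$, $\varphi\in\cD(\cC)$. Since $w_j$ vanishes on $\Sigma$, \eqref{WKB}, \eqref{Green} and Lemma~\ref{lem:beam} give
\[
-\langle W,\cT_0\varphi\rangle+\langle\tilde\alpha W,\varphi\rangle=-\langle b^{-1}\zeta a,\varphi\rangle .
\]
So the differential equation in \eqref{Weq} holds, and $W\in\cH$. Each $w_j$ vanishes on an exit, because $\chi_N$ acts in time only. Hence $W|_{s=s_1}=0$.

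Put $(v_j,Z)=(\tilde U_j,a+W)$ in (N), and $(v_j,Z)=(w_j,W)$ in (L). Then $\overline{E_j}v_j\rightharpoonup Z$ on $\T\times\cC$. The function $F=\tilde\cT Z$ equals $\cT a$ in (N), by \eqref{zeta}, and $-b^{-1}\zeta a$ in (L). Extend $F$ by zero. In both situations, Lemmas~\ref{lem:para} and \ref{lem:beam} show that
\[
\tilde\cP v_j=FE_j+o(1)\qquad\text{on all of }\T\times\Omega .
\]
We use \eqref{accretive}, discard the nonnegative contribution from outside $\cC$, and use weak lower semicontinuity:
\[
\Re\langle\tilde\cT Z,Z\rangle=\lim_j\Re\langle\tilde\cP v_j,v_j\rangle\geq\liminf_j\langle\tilde\alpha v_j,v_j\rangle\geq\langle\tilde\alpha Z,Z\rangle .
\]
Thus $\Re\langle\cT_0Z,Z\rangle\geq0$. Since $Z|_{s=s_1}=0$, \eqref{flux} forces $Z|_{s=s_0}=0$. As $a$ vanishes at $s_0$, so does $W$.

By \eqref{factor} and $\rho b=\tau$, the equation reads $\partial_s(e^{\tilde\Lambda}JW)=-\frac1{2\tau}e^{\tilde\Lambda}\zeta Ja$. Integration over $I$ gives \eqref{ray}.
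\end{proof}

\subsubsection*{Step 3: Continue from $\Sigma$ through the source region.}

\begin{lemma}\label{lem:ucp}
Let $\cC$ be an observed tube with $\zeta=0$ on $\T\times\cC$. Suppose some profile $a$ is nonzero a.e.\ on $\T\times(\cC\cap\Omega)$. Then $\uld\sigma$, $\uld\eta$ and $w$ vanish in $\cC$.
\end{lemma}
\begin{proof}
The time mean of $\zeta$ is $\uld\sigma$. Hence in $\cC$
\begin{equation}\label{algebraic}
\uld\sigma=0,\qquad\uld\eta\,u+\tilde\eta w=0 .
\end{equation}
Apply $\overline{E_j}\epsilon_{N_j}^{-1}\chi_{N_j}$ to the second identity and pass to the weak limit. This gives $\uld\eta\,a+\tilde\eta W=0$. But $W=0$ by \eqref{Weq}, so $\uld\eta=0$ in $\cC$.

Now \eqref{algebraic} gives $\eta w=0$ in $\cC$. The remaining nonlinear term in the equation for $w$ is $\eta w(u+\tilde u)$ in (N) and $2\eta uw$ in (L), so it vanishes there. Using $\tr\hat w_m=0$ as in \eqref{Green}, we find that the zero extension of $\hat w_m$ satisfies
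\[
-\Delta\hat w_m+o_mq_m\hat w_m=0\qquad\text{in }\cC
\]
in the sense of distributions, with $q_m$ extended by zero. In particular $\hat w_m\in H^2_{loc}(\cC)$. A solution of $\Delta v=qv$ with $q\in L^\infty$ on a connected open set vanishes identically if it vanishes on a nonempty open subset \cite[Theorem 17.2.6]{Hor}. Since $\hat w_m$ vanishes on an exit, it vanishes in $\cC$.
\end{proof}

The next lemma is needed only if $b$ is unknown.

\begin{lemma}\label{lem:b}
In situation (N), let $\cC\subset S$ be a tube such that $w=0$ and $\tilde b=b$ on an exit $\{s>s_*\}$. Then $\tilde b=b$ in $\cC$.
\end{lemma}
\begin{proof}
Let $G=\{x\in\cC:\tilde b\neq b\}$. The function
\[
a^0=J^{-1}e^{-\Lambda}\int_{s_0}^s\frac{e^\Lambda J}{2\rho}\,1_G\,ds'\geq0
\]
solves $\cT a^0=1_G$. Let $h(s)$ be $1$ on $[s_0,s_*]$ and decrease linearly to $h(s_1)=0$. Then $a=ha^0$ is a profile, with $\cT a=1_G+2\rho h'a^0$. The weak limit $Z=a+W$ of $\overline{E_j}\tilde U_j$ equals $a$ on the exit.

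Test the second equation in \eqref{PU} with $\varphi E_j/N_j$, where $\varphi\in\cD(\cC)$. By \eqref{WKB} and \eqref{Green}, only the term $(\tilde\rho-\rho)\partial_t\tilde U_j$ contributes in the limit. It gives $(\tilde\rho-\rho)Z=0$, so $Z=0$ on $\T\times G$. By \eqref{accretive},
\[
0\leq\lim_j\Re\langle\tilde\cP\tilde U_j,\tilde U_j\rangle=\Re\langle(b/\tilde b)\cT a,Z\rangle=\langle2\rho hh'a^0,a^0\rangle .
\]
Since $hh'<0$ on the exit, $a^0$ vanishes there. By the formula for $a^0$, the set $G$ has measure zero.
\end{proof}

\begin{lemma}\label{lem:S}
The functions $\tilde b-b$, $\uld\sigma$, $\uld\eta$ and $w$ vanish in $S$.
\end{lemma}
\begin{proof}
Let $O$ be the largest open subset of the connected open set $S\cup B$ on which these functions vanish a.e. It contains $B\setminus\overline\Omega\neq\emptyset$. It suffices to show that every $x\in\overline O\cap(S\cup B)$ lies in $O$.

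Let $Y=B$ if $x\in B$, and $Y=S$ otherwise. Choose $0<\delta<\iota/5$ so that the closed $g$-ball of radius $5\delta$ about $x$ lies in $Y$. Choose $y\in O$ with $0<d_g(x,y)<\delta$. Prolong the shortest geodesic from $y$ to $x$ by the length $\delta$, and let $z\in\Q^d$ be close to its endpoint. By continuity, the geodesic from $z$ through $x$ passes through a point of $O$ after $x$, at a distance less than $3\delta$ from $z$. A thin tube $\cC$ around it therefore satisfies $x\in\cC$ and $\overline\cC\subset Y$, and has an exit in $O$.

This tube is observed, by \eqref{ball} if $Y=B$ and by Lemma~\ref{lem:b} if $Y=S$. Since $\cC\cap\Omega\subseteq S$, every $a\in\cH_0$ is a profile. Integrating \eqref{ray} over $(t',\theta)$ and varying $a\in\cD(\cC\cap\Omega)$ gives $\zeta=0$ on $\T\times\cC$. A rapidly convergent series of nonnegative bump functions provides a profile that is positive on $\cC\cap\Omega$. Lemma~\ref{lem:ucp} now gives $\cC\subseteq O$.
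\end{proof}

This finishes the proof in case (II).

\subsubsection*{Step 4: Cross the source free region.}
Assume (I). Then $\exp_z(s\theta)=z+s\theta$ with $|\theta|=\tilde c$, and $\zeta$ is supported in $\T\times K$ by Lemma~\ref{lem:S}.

Let $\cC\subset\Omega$ be a tube with an entrance and an exit in $S$. By Lemma~\ref{lem:S} it is observed. Take $h\in H_0^1(I)$, positive on $I$ and equal to $1$ between this entrance and this exit. By \eqref{factor},
\begin{equation}\label{through}
a=hJ^{-1}e^{-\Lambda}
\end{equation}
is a profile. Since $h\zeta=\zeta$ in $\cC$, \eqref{ray} becomes $\int_Ie^{\tilde\Lambda-\Lambda}\zeta\,ds=0$. In (L) we have $\tilde\Lambda=\Lambda$. In (N) we have $\partial_s(\tilde\Lambda-\Lambda)=\zeta/(2\tau)$, so the integral equals $2\tau\bigl(\exp(\frac1{2\tau}\int_I\zeta\,ds)-1\bigr)$. As $\zeta$ is real, in both situations
\begin{equation}\label{segment}
\int_I\zeta(t'+s,z+s\theta)\,ds=0\qquad\text{for a.e. }(t',\theta)\in\T\times\Theta .
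\end{equation}

Fix $z\in\Q^d\setminus\overline\Omega$ and a direction $\theta_0$. The compact set $\{s>0:z+s\theta_0\in K\}$ is covered by finitely many disjoint open intervals whose closures lie in $\{s:z+s\theta_0\in\Omega\}$. For a small cap $\Theta$ around $\theta_0$, these intervals define tubes in $\Omega$ with an entrance and an exit in $S$. By compactness, the rays with $\theta\in\Theta$ meet $K$ only inside these tubes. We sum \eqref{segment} over the tubes, cover the sphere by such caps, and take harmonics in $t'$. For all $m\in\mathbb Z$ this gives
\[
\int_0^\infty e^{\imath m\omega s}\hat\zeta_m(z+s\theta)\,ds=0\qquad\text{for a.e. }\theta .
\]
With $k=m\omega/\tilde c$, it follows that
\[
\int_K\hat\zeta_m(x)\,\frac{e^{\imath k|x-z|}}{|x-z|^{d-1}}\,\Psi\Bigl(\frac{x-z}{|x-z|}\Bigr)dx=0
\]
for every continuous $\Psi$ on the unit sphere. By continuity this holds for all $z\notin\overline\Omega$.

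Given a unit vector $\mathbf n$ and $\xi\perp\mathbf n$, take $z=-R\mathbf n$ and $\Psi(y)=e^{\imath R\xi\cdot y}$. Multiply by $R^{d-1}e^{-\imath kR}$ and let $R\to\infty$. We obtain
\[
\int_K\hat\zeta_m(x)\,e^{\imath(k\mathbf n+\xi)\cdot x}dx=0 .
\]
Since $d\geq2$, every vector of length at least $|k|$ has the form $k\mathbf n+\xi$. The Fourier transform of $\hat\zeta_m$ is entire, so $\hat\zeta_m=0$. Hence $\zeta=0$ everywhere.

Every point of $K$ lies in one of the tubes just constructed, and the profile \eqref{through} is positive. By Lemma~\ref{lem:ucp}, $\uld\sigma$, $\uld\eta$ and $w$ vanish on $K$ too. Together with Lemma~\ref{lem:generic}, we have proved the following two theorems.

\begin{theorem}[Global uniqueness]\label{thm:main}
Let $T>0$, let $\Sigma\subseteq\Gamma$ be nonempty and relatively open, and let $b$ be smooth. Let $r$ belong to the dense $G_\delta$ set of sources in $\mathcal R_S$ that are probing for $(b,S)$. Let $(b,\sigma,\eta,u)$ and $(\tilde b,\tilde\sigma,\tilde\eta,\tilde u)$ be admissible solutions with source $r$, and assume (I) or (II). Then
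\[
u=\tilde u\text{ on }\T\times\Sigma\qquad\Longrightarrow\qquad(b,\sigma,\eta,u)=(\tilde b,\tilde\sigma,\tilde\eta,\tilde u)\text{ in }\Omega .
\]
\end{theorem}

\begin{theorem}[Linearized uniqueness at every admissible solution]\label{thm:lin}
Let $T$, $\Sigma$, $S$, $r$ and $(b,\sigma,\eta,u)$ be as in Theorem~\ref{thm:main}, with $\tilde b=b$ in (I) or (II). If $(\uld\sigma,\uld\eta,w)\in L^\infty(\Omega;\R)^2\times\U$ solves \eqref{lin} and $w=0$ on $\T\times\Sigma$, then $(\uld\sigma,\uld\eta,w)=0$.
\end{theorem}

\subsection{Stability with respect to $L^2$ data}
Fix a smooth $b$ and $M>0$. Let $\cM$ be the open convex set of all $p=(\sigma,\eta)\in L^\infty(\Omega;\R)^2$ with
\[
\|\sigma\|_{L^\infty}<M,\qquad\|\eta\|_{L^\infty}<M,\qquad\operatorname{ess\,inf}(\sigma-\tau c^2/b)>1/M .
\]
We first construct a parameter-to-state map on $\cM$ by a standard contraction argument; compare \cite{Kper}. Let $\X=\U\cap h^2(V)\cap h^3(L^2(\Omega))$, with the sum of the three norms.

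\begin{lemma}\label{lem:forward}
There is $\varrho>0$ such that for $\|r\|_{h^3(L^2)}\leq\varrho$, each $p\in\cM$ has an admissible solution $u(p)$, unique in a ball of $\X$ independent of $p$. The map $p\mapsto u(p)$ is $C^1$ from $\cM$ to $\X$, and
\begin{equation}\label{cont}
\|u(\tilde p)-u(p)\|\leq C\|\tilde p-p\|_{L^2(\Omega)^2}.
\end{equation}
\end{lemma}
\begin{proof}
Uniformly in $m\neq0$ and $p\in\cM$,
\begin{equation}\label{Req}
\Re q_m=\frac{m^2\omega^2(b\sigma-\tau c^2)+c^2\omega_0}{c^4+b^2m^2\omega^2}\geq c_0>0 .
\end{equation}
Testing $\cL_mv=\mu_mf$ with $v$ thus gives $\|v\|_{L^2}\leq C\|f\|_{L^2}$. By the Fredholm alternative this equation is uniquely solvable. From $\cA_mv=o_m(\mu_mf-q_mv)$ we get $\|v\|_{H^1}\leq C|m|\|f\|_{L^2}$.

We use Stampacchia's estimate: for $d\leq3$, if $v\in V$ satisfies
\[
\int_\Omega(\nabla v\cdot\nabla\varphi+v\varphi)=\int_\Omega f_1\varphi+\int_\Gamma f_2\varphi\qquad\text{for all }\varphi\in V,
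\]
then $\|v\|_{L^\infty}\leq C(\|f_1\|_{L^2(\Omega)}+\|f_2\|_{L^4(\Gamma)})$. See \cite[Theorem 4.5]{Tr}; the truncations used in its proof belong to $V$, so a Dirichlet part is allowed. Since $H^1(\Omega)$ has traces in $L^4(\partial\Omega)$, we obtain $\|v\|_{L^\infty}\leq Cm^2\|f\|_{L^2}$.

Hence the operator $\cG_\sigma$ given by $\cL_m^{-1}\mu_m$ on the harmonics $m\neq0$, and by zero on the mean, is uniformly bounded from real $h^3(L^2)$ to $\X$, and on $L^2$. It depends smoothly on $\sigma$, since $\cG_{\sigma+h}=\cG_\sigma(\mathrm{id}+h\cG_\sigma)^{-1}$ for small $h\in L^\infty$. Young's inequality gives $\|vy\|_{h^3(L^2)}\leq C\|v\|_\X\|y\|_\X$. For small $\varrho$, the map $u\mapsto\cG_\sigma(r-\eta u^2)$ is therefore a uniform contraction on a ball of radius $C\varrho$ in $\X$. Its fixed point satisfies \eqref{nondeg} and is a $C^1$ function of $p$.

The difference $w=\tilde u-u$ of two such solutions satisfies
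\[
w=-\cG_{\tilde\sigma}\bigl((\tilde\sigma-\sigma)u+(\tilde\eta-\eta)u^2+\tilde\eta(u+\tilde u)w\bigr).
\]
For small $\varrho$ the last term can be absorbed, which gives \eqref{cont}.
\end{proof}

Let $\mathcal F(p)=u(p)|_{\T\times\Sigma}$, and let $\mathcal F_n(p)$ consist of its harmonics with $|m|\leq n$. The passage from injectivity to part (b) below follows the compactness principle of \cite{AS,Bourgeois}.

\begin{corollary}\label{cor:stab}
Let $b$, $S$, $r$ be as in Theorem~\ref{thm:lin}, with $\|r\|_{h^3(L^2)}\leq\varrho$. Let $\mathcal K\subset\cM$ be compact in $L^2(\Omega)^2$.
\begin{itemize}
\item[(a)] There is a nondecreasing function $\kappa$ with $\kappa(0+)=0$ such that
\[
\|\tilde p-p\|_{L^2(\Omega)^2}\leq\kappa\bigl(\|\mathcal F(\tilde p)-\mathcal F(p)\|_{L^2(\T\times\Sigma)}\bigr),\qquad p,\tilde p\in\mathcal K .
\]
\item[(b)] If $\mathcal K$ lies in a finite dimensional subspace of $L^\infty(\Omega)^2$, there are $n$ and $C$ such that
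\[
\|\tilde p-p\|_{L^\infty(\Omega)^2}\leq C\|\mathcal F_n(\tilde p)-\mathcal F_n(p)\|_{L^2(\T\times\Sigma)},\qquad p,\tilde p\in\mathcal K .
\]
\end{itemize}
\end{corollary}
\begin{proof}
(a) The states are bounded in $\X$, and $\|v\|_{L^2(\Sigma)}^2\leq C\|v\|_{L^2(\Omega)}\|v\|_{H^1(\Omega)}$. So by \eqref{cont}, $\mathcal F$ is continuous on $\mathcal K$. By Theorem~\ref{thm:main} it is injective. Its inverse on the compact set $\mathcal F(\mathcal K)$ is therefore uniformly continuous.

(b) Otherwise there are $p_n\neq\tilde p_n$ in $\mathcal K$ with $\|\mathcal F_n(\tilde p_n)-\mathcal F_n(p_n)\|_{L^2}\leq\frac1n\|\tilde p_n-p_n\|_{L^\infty}$. Along a subsequence, $p_n\to p$, $\tilde p_n\to\tilde p$, and the normalized differences tend to some $h\neq0$, all in $L^\infty$. Then $\mathcal F(p)=\mathcal F(\tilde p)$, so $p=\tilde p$. Since $\mathcal F$ is $C^1$, we get $\mathcal F'(p)h=0$. This contradicts Theorem~\ref{thm:lin}.
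\end{proof}
Part (a) covers, for example, $L^2$-closed subsets of $\cM$ with a bound on the total variation, and so allows inclusions of unknown shape.

\subsection{Discussion of conditions}
\paragraph{Size of the unknowns.} The scaling $(\eta,u,r)\mapsto(\eta/\lambda,\lambda u,\lambda r)$ turns a result near $\eta=0$ into one for small amplitudes. Theorems~\ref{thm:main} and \ref{thm:lin} are not of this kind. They apply to every solution in $\U$ satisfying \eqref{nondeg}, a condition that does not involve $\Sigma$, $S$ or $T$. Smallness of $r$ is used only to construct $\mathcal F$. The modulus $\kappa$ in Corollary~\ref{cor:stab} is not explicit.

\paragraph{The source.} By \eqref{explicit}, an arbitrarily small smooth perturbation turns a monochromatic source into a probing one. The perturbation is a volume source with infinitely many harmonics. We make no claim for purely monochromatic or surface sources. If $b$ is known, one source serves all $(\sigma,\eta)$. By Baire's theorem one source also serves any given countable family of smooth $b$, but we do not claim that one source serves all of them.

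\paragraph{Model and observation.} The beams require $\tau>0$. The boundary condition on $\Sigma$ enters through \eqref{Green}. Dirichlet traces on an interior hypersurface, which \cite{K1,K2} also consider, are not treated here.

\section{Separable reference states and short periods}\label{sec:sep}
The results of \cite{K1,K2} rest on injectivity of the linearization at $\eta=0$ and a separable state. We show that this injectivity fails when $\Omega$ is more than two wavelengths wide. Sources that do not radiate at finitely many frequencies are well known \cite{ACTV}; we need one that does not radiate at any harmonic.

\begin{proposition}\label{prop:sep}
Let $b>0$ and $\sigma$ be constants with $b\sigma>\tau c^2$. Let $\Omega$ contain a ball $B_*$ of radius larger than $\tilde cT$. Let $u=\phi(x)\psi(t)$ be real, with $\psi$ bounded and with $\phi$, $1/\phi$ bounded on $B_*$. Then there is an infinite dimensional space of real $\uld\eta$ with $\phi^2\uld\eta\in C_c^\infty(B_*)$ such that \eqref{lin}, with $\eta=0$ and $\uld\sigma=0$, has a solution $w\in\U$ supported in $\T\times B_*$.
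\end{proposition}
\begin{proof}
Center $B_*$ at the origin. For $m\geq1$ define $k_m$ by $k_m^2=-o_mq_m$ and $\Re k_m>0$. By \eqref{asym} and \eqref{Req},
\[
k_m=\lambda m+O(1)\quad\text{with }\lambda=\omega/\tilde c,\qquad|\Im k_m^2|\geq c_0\omega .
\]
Comparison with the product formula for $\sinh$ shows that $\Phi(y)=\prod_{m\geq1}(1-y^2/k_m^2)$ is entire, of exponential type at most $\pi/\lambda=\tilde cT/2$.

We claim that $\Phi$ is polynomially bounded on $\R$. Rescale so that $\lambda=1$, let $y\geq1$, and put $y_*=y+\imath$. Then
\[
\frac{|1-y^2/k_m^2|}{|1-y_*^2/m^2|}\leq
\begin{cases}(1+C/m)(1+C/|m-y_*|),&m\leq4y,\\ 1+Cy/m^2,&m>4y.\end{cases}
\]
The first bound follows by factoring numerator and denominator, and the second by subtracting them. The product of these bounds is at most $Cy^C$. Since $\prod_m(1-y_*^2/m^2)=\sin(\pi y_*)/(\pi y_*)$ is bounded, the claim follows.

The entire function
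\[
P(\xi)=\prod_{m\geq1}\bigl(1-\xi\cdot\xi/k_m^2\bigr)\bigl(1-\xi\cdot\xi/\overline{k_m^2}\bigr),\qquad\xi\in\mathbb C^d,
\]
has exponential type at most $\tilde cT$ and equals $|\Phi(|\xi|)|^2$ on $\R^d$. Let $\vartheta\in C_c^\infty(\R^d;\R)$ be supported sufficiently near the origin. Define $f$ and $v_m$ by applying to $\vartheta$ the Fourier multipliers $P(\xi)$ and $P(\xi)/(\xi\cdot\xi-k_m^2)$. Both multipliers are entire. By the Paley-Wiener theorem, $f$ and all $v_m$ are smooth and supported in a fixed compact subset of $B_*$. Moreover, $f$ is real and $(-\Delta-k_m^2)v_m=f$.

For real $\xi$ we have $\bigl||\xi|^2-k_m^2\bigr|\geq c_0\omega$, and hence $|k_m|^2\leq C(1+|\xi|^2)\bigl||\xi|^2-k_m^2\bigr|$. It follows that $\|v_m\|_{L^\infty}\leq Cm^{-2}$. Put
\[
\uld\eta=f/\phi^2,\qquad\hat w_m=-o_m\mu_m\,\widehat{(\psi^2)}_m\,v_m,\qquad\hat w_{-m}=\overline{\hat w_m},\qquad \hat w_0=0 .
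\]
Then \eqref{lin} holds, and $w\in\U$ because $\psi^2\in L^2(\T)$. The linear map $\vartheta\mapsto\uld\eta$ is injective, since $P$ has no real zeros.
\end{proof}

These perturbations are invisible even on the whole of $\partial\Omega$. So the linearized estimate \cite[Theorem 3.4]{K1} and its counterpart in \cite{K2} cannot hold for all periods, whatever the data norm. Their proofs continue an identity analytically from the points $1/o_m$. The only accumulation point of these is the origin, where the reciprocals of the poles accumulate as well. For probing sources, Theorems~\ref{thm:main} and \ref{thm:lin} need no restriction on $T$.

\end{document}
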